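\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Sthree}{\mathbb{S}^3}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Zcal}{\mathcal{Z}}

\begin{document}

\begin{center}
{\LARGE Embedding simply connected 2-complexes in 3-space:\\[.15cm]
M\"obius obstructions suffice}

\vspace{.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Carmesin's Kuratowski-type theorem for simply connected
locally 3-connected 2-dimensional simplicial complexes. It rests on one parity
argument about peripheral cycles in link graphs.

The argument also strengthens the theorem. Only one kind of obstruction is needed,
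the M\"obius strip with a disc on its central cycle, and seven of the nine excluded
minors can be dropped.
\end{abstract}

\section*{Introduction}

Kuratowski's theorem \cite{Kur} describes the planar graphs by two forbidden
configurations, $K_5$ and $K_{3,3}$. In answer to questions of Lov\'asz, Pardon and
U.~Wagner, Carmesin \cite{Car} found a counterpart for embeddings of 2-dimensional
simplicial complexes\footnote{Our complexes are finite, and their triangles are called
\emph{faces}. Embeddings are topological unless we say otherwise. For 2-dimensional
complexes it makes no difference whether 3-space means $\Rbb^3$ or $\Sthree$.}
in 3-space. The purpose of this paper is to give a simpler proof of his theorem.

The \emph{link graph} $L(v)$ has the neighbours of the vertex $v$ as its vertices,
with $x$ and $y$ adjacent if $vxy$ is a face. A complex is \emph{locally 3-connected}
if $L(v)$ is 3-connected for every $v$. A \emph{space restriction} is the result of
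any sequence of the following operations:\footnote{These may create parallel edges,
so they take place among \emph{2-complexes}: multigraphs with closed trails as faces.
There $L(v)$ has a vertex for each end of an edge at $v$, and an edge for each passage
of a face through $v$. An edge on no face disappears when it is topologically deleted,
and an isolated vertex disappears when it is split.}
\begin{itemize}
\item deleting a face;
\item \emph{topologically deleting} an edge, that is, giving each face at that edge
its own copy of it;
\item \emph{splitting} a vertex into one copy for each component of its link graph.
\end{itemize}
Carmesin's list $\Zcal$ of obstructions has three kinds of members.
\begin{itemize}
\item \emph{Cones} over subdivisions of $K_5$ or $K_{3,3}$.
\item Five families of \emph{combined cones}. These are glued from two cones along an
edge $vw$ joining their tops and along the faces at $vw$. All we need to know about
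them is that the vertex sum\footnote{Remove from both link graphs the vertex that
represents the edge $vw$. Each face at $vw$ leaves a loose half-edge in either graph;
join these two.} of $L(v)$ and $L(w)$ is a subdivision of $K_5$ or $K_{3,3}$.
\item \emph{M\"obius obstructions}. Take a triangulated M\"obius strip whose central
cycle has length three and meets every interior edge, and add a face bounded by that
cycle.
\end{itemize}

Our main result is the following. The equivalence of (1) and (2) is
\cite[Theorem~1]{Car}; to our knowledge, (3) is new.

\begin{main}\label{main1}
For a simply connected locally 3-connected 2-dimensional simplicial complex $C$, these
conditions are equivalent:
\begin{enumerate}
\item[(1)] $C$ embeds in 3-space;
\item[(2)] no member of $\Zcal$ is a space restriction of $C$;
\item[(3)] no M\"obius obstruction is a space restriction of $C$.
\end{enumerate}
\end{main}

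We also obtain the homological extension \cite[Theorem~2]{Car} and the version for
excluded minors, whose terms are explained in Section~\ref{sec:minors}.

\begin{main}\label{main2}
Let $C$ be a connected\footnote{A disconnected complex is treated one component at a
time.} locally 3-connected 2-dimensional simplicial complex with $H_1(C,\Fbb_p)=0$ for
some prime $p$. Then $C$ embeds in 3-space if and only if it is simply connected and
satisfies (2). The same holds with (3) in place of (2).
\end{main}

\begin{maincor}\label{main3}
A complex $C$ as in Theorem~\ref{main1} embeds in 3-space if and only if none of
Carmesin's nine excluded minors is a space minor of $C$. It is enough to exclude the two
of them that are M\"obius obstructions.
\end{maincor}

The proof in \cite{Car} goes through rotation systems. It draws the link graphs in the
plane, compares the drawings along edges, and then compares their orientations around
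faces. Each of the three steps can fail, and each failure has its own kind of
obstruction and its own argument.

We replace the three steps by one. The regions of a 3-connected plane graph are bounded
by its induced non-separating cycles, and such cycles exist whether or not the graph is
planar. Choose one of them, arbitrarily, at each vertex of a face. If they fail to fit
together at an odd number of the three edges, we find a M\"obius obstruction
(Lemma~\ref{parity}). If this never happens, then parity forces all these cycles to fit
together into a closed surface lying over $C$ (Lemma~\ref{triples}). Planarity of the
link graphs comes out as a by-product, and the mapping cylinder of the surface is a
3-manifold containing $C$. No rotation systems, orientations or edge contractions occur
in the proof of Theorem~\ref{main1}.

Several ingredients are due to others. The six paths in Lemma~\ref{parity} form what
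Carmesin calls a M\"obius framework. He finds them in link graphs that are already drawn
compatibly; our point is that this preparation is unnecessary. Our surface is the union
of his local surfaces, which were also used by Georgakopoulos and Kim \cite{GK} to prove
uniqueness of embeddings. Thickening a complex to a 3-manifold from drawings of its link
graphs goes back to Neuwirth \cite{Neu} and Skopenkov \cite{Sko}. For fake surfaces,
where no edge lies on more than three faces, M\"obius strips were known to govern
thickenability; see \cite{RBS}, and \cite{Las} for a related obstruction. The passage
from a thickening to $\Sthree$ by the Poincar\'e conjecture is well known, as noted in
\cite{FT}.

Besides textbook topology, we quote three theorems. Those of Bing and Perelman are used
in \cite{Car} as well, and one of Tutte takes the place of the theorems of Kuratowski and
Whitney. No result of \cite{Car} is used.

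\vspace{.3cm}

{\bf Overview.}
Section~\ref{sec:comb} contains the parity argument. In Section~\ref{sec:top} we build
the 3-manifold and prove Theorems~\ref{main1} and~\ref{main2}. Corollary~\ref{main3} is
derived in Section~\ref{sec:minors}, and Section~\ref{sec:concl} has some concluding
remarks.

\section{The combinatorial part of the proof}\label{sec:comb}

The goal of this section is Lemma~\ref{triples}, which is all that the topological part
needs from it. Throughout, $C$ is a locally 3-connected 2-dimensional simplicial complex.

\subsection{Peripheral cycles}

A cycle $Z$ in a graph $G$ is \emph{peripheral} if it is induced and $G-V(Z)$ is
connected.

\begin{thm}[Tutte {\cite[Section~2]{Tut}}; for (T2) see also {\cite[Chapter~4]{Die}}]
Let $G$ be a 3-connected graph.
\begin{enumerate}
\item[(T1)] Every edge lies on two peripheral cycles that have only this edge and its
ends in common.
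\item[(T2)] If no edge lies on more than two peripheral cycles, then $G$ can be drawn on
the sphere, and its peripheral cycles are precisely the boundaries of the regions.
\end{enumerate}
\end{thm}

A \emph{corner at $v$} is a peripheral cycle $Z$ of $L(v)$; corners at different vertices
count as different. We picture $Z$ as the disc formed by the faces $vxy$ with
$xy\in E(Z)$, and say that it \emph{contains} these faces. Corners at adjacent vertices
$v$ and $w$ \emph{match} if they contain the same two faces at the edge $vw$.

\subsection{M\"obius obstructions}

Here we show that badly matching corners give a M\"obius obstruction. First we describe
the obstructions that arise.

Let $\ell=(\ell_1,\dots,\ell_6)$ be a cyclic sequence of non-negative integers without
two consecutive zeros. Triangulate an annulus whose inner boundary is a hexagon
$u_1\dots u_6$ as follows. Put a triangle on each side of the hexagon, with its third
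vertex on the outer boundary. Between the two triangles at $u_j$ put a fan of $\ell_j$
triangles with centre $u_j$; if $\ell_j=0$, the two triangles share an edge. Identifying
opposite points of the hexagon gives a M\"obius strip with a central cycle of length
three. Add a face on this cycle and call the result $O(\ell)$.

As no two zeros are consecutive, the outer boundary has length at least three and none of
its vertices is adjacent to two opposite vertices of the hexagon. So $O(\ell)$ is
simplicial, and it is a M\"obius obstruction.

\begin{lem}\label{parity}
Let $f=v_1v_2v_3$ be a face of $C$, and for $i=1,2,3$ let $Z_i$ be a corner at $v_i$
containing $f$. If an odd number of the three pairs of these corners do not match, then
some $O(\ell)$ is a space restriction of $C$.
\end{lem}

\begin{proof}
Read the index $i$ modulo 3. In $L(v_i)$ the face $f$ is the edge $v_{i-1}v_{i+1}$.
Deleting the ends of this edge from $Z_i$ leaves a path $P_i$, possibly trivial, from a
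neighbour $s_i$ of $v_{i-1}$ to a neighbour $t_i$ of $v_{i+1}$. Thus $Z_i$ matches
$Z_{i+1}$ if and only if $t_i=s_{i+1}$.

Let $N_i$ be the set of vertices $x\notin f$ such that $v_iv_{i+1}x$ is a face. It has at
least two elements, since $L(v_i)$ has minimum degree at least three. Choose a
two-element set $X_i\subseteq N_i$ containing $t_i$ and $s_{i+1}$. As $Z_i$ is induced,
it meets $N_{i-1}$ only in $s_i$, and $N_i$ only in $t_i$. So the connected graph
$L(v_i)-V(Z_i)$ contains a path $Q_i$ from the vertex in $X_{i-1}\setminus\{s_i\}$ to the
vertex in $X_i\setminus\{t_i\}$.

Now $P_i$ and $Q_i$ are disjoint paths in $L(v_i)$ from $X_{i-1}$ to $X_i$ that avoid the
vertices of $f$. If $Z_i$ matches $Z_{i+1}$, then $P_i$ ends where $P_{i+1}$ starts, and
$Q_i$ ends where $Q_{i+1}$ starts. Otherwise $P_i$ is continued by $Q_{i+1}$, and $Q_i$
by $P_{i+1}$. The number of these swaps is odd, so going once around $f$ leads from $P_1$
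to $Q_1$. Hence the six paths form a single cyclic sequence $R_1,\dots,R_6$, where
$\{R_j,R_{j+3}\}=\{P_j,Q_j\}$ and the last vertex $x_j$ of $R_j$ is the first vertex of
$R_{j+1}$. Let $\ell_j$ be the length of $R_j$. We cannot have $\ell_j=\ell_{j+1}=0$, as
then $x_j$ would lie on both of the disjoint paths $R_{j-1}$ and $R_{j+2}$.

Delete all faces except $f$, the six faces $v_jv_{j+1}x_j$, and the faces $v_jxy$ with
$xy\in E(R_j)$. Apart from $f$, the remaining faces form a cyclic sequence in which
consecutive faces share an edge $v_jx$ with $x\in V(R_j)$. Such an edge lies on no third
remaining face, because $R_j$ and $R_{j+3}$ are disjoint paths. Topologically delete every
edge that has no end in $f$ or lies on no remaining face, and split all vertices outside
$f$. After this the faces are glued only along the edges $v_jx$ and along the boundary of
$f$. So we have obtained $O(\ell)$.
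\end{proof}

\begin{eg}
Let $C$ consist of all triangles on the vertices $1,\dots,6$. Its link graphs are copies
of $K_5$, so its corners are 3-cycles. The corners $234$ at $1$, $135$ at $2$ and $126$
at $3$ contain the face $123$, and no two of them match. Here Lemma~\ref{parity} finds
$O(0,1,0,1,0,1)$, so the non-planarity of the link graphs is detected without a cone.
\end{eg}

\subsection{Fitting the corners together}

Call a locally 3-connected simplicial complex \emph{untwisted} if no $O(\ell)$ is a space
restriction of it.

\begin{lem}\label{triples}
If $C$ is untwisted, then every face is contained in exactly two corners at each of its
vertices. These six corners form two triples, and two of them match if and only if they
belong to the same triple.
\end{lem}

\begin{proof}
Let $f=uvw$ be a face. By (T1) there are corners $A,A'$ at $u$, corners $B,B'$ at $v$ and
corners $D,D'$ at $w$ such that $f$ is the only face common to the two chosen at any one
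vertex. In particular, no corner matches both of those two. Lemma~\ref{parity} says:
\begin{equation}\tag{$*$}\label{odd}
\parbox{.8\textwidth}{any three corners containing $f$, one at each of its vertices,
include either one or three matching pairs.}
\end{equation}
So by symmetry we may assume that $A$ matches $B$. Then $A'$ does not match $B$, and $A$
does not match $B'$. Let $Z$ be any corner at $w$ containing $f$. By \eqref{odd}, it
matches both or neither of $A$ and $B$, exactly one of $A'$ and $B$, and exactly one of
$A$ and $B'$. Therefore
\begin{equation}\tag{$**$}\label{both}
\text{$Z$ matches both $A$ and $B$, or both $A'$ and $B'$.}
\end{equation}
The corners $D$ and $D'$ cannot take the same alternative. Say $D$ matches $A$ and $B$,
while $D'$ matches $A'$ and $B'$. By \eqref{odd} also $A'$ matches $B'$. So $\{A,B,D\}$
and $\{A',B',D'\}$ are triples as required, and the situation is now symmetric in $u$,
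$v$ and $w$.

It remains to show that $Z$ is $D$ or $D'$. By \eqref{both}, the two edges next to $uv$
on the cycle $Z$ are either both those of $D$ or both those of $D'$. As $D$ and $D'$ share
neither of them, each of the two determines the other. This holds for every face at each
of its vertices. Hence two peripheral cycles of a link graph that share two consecutive
edges also share the next edge, and by walking along them we see that they are equal.
Since $Z$ shares two consecutive edges with $D$ or $D'$, we are done.
\end{proof}

\section{The topological part of the proof}\label{sec:top}

In this section we turn the triples of Lemma~\ref{triples} into an embedding, check that
the members of $\Zcal$ are indeed obstructions, and deduce Theorems~\ref{main1}
and~\ref{main2}. For regular neighbourhoods we refer to \cite{RS}.

\begin{thm}[Bing \cite{Bin}]\label{bing}
A finite 2-dimensional complex that embeds in $\Sthree$ also has a piecewise linear
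embedding in $\Sthree$.
\end{thm}

\begin{thm}[Perelman \cite{Per}; see \cite{MT}]\label{perelman}
Every closed simply connected 3-manifold is homeomorphic to $\Sthree$.
\end{thm}

\subsection{Constructing the embedding}

\begin{lem}\label{manifold}
Every untwisted complex $C$ is a deformation retract of a compact 3-manifold.
\end{lem}

\begin{proof}
Let $S$ be the simplicial complex whose vertices are the corners, whose edges are the
matching pairs, and whose faces are the triples of Lemma~\ref{triples}. Sending each
corner at $v$ to $v$ defines a simplicial map $\pi\colon S\to C$. Let $Z$ be a corner at
$v$. By Lemma~\ref{triples}, it matches exactly one corner at each vertex of the cycle
$Z$, and it lies in exactly one triple for each face that it contains. So $\pi$ maps the
star of $Z$ in $S$ isomorphically onto the cone over the cycle $Z$ with top $v$. In
particular, $S$ is a closed surface.

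Let $M$ be the mapping cylinder of $\pi$, obtained from $C$ and $S\times[0,1]$ by
identifying $(x,0)$ with $\pi(x)$. It is compact and deformation retracts onto $C$. Its
open subset $S\times(0,1]$ is a 3-manifold with boundary $S\times\{1\}$. So it suffices to
find, for each vertex $v$, a copy of $\Rbb^3$ that is open in $M$ and contains the open
star $U$ of $v$ in $C$.

For a corner $Z$ at $v$, let $U_Z\subseteq U$ be the open cone over $Z$. The part of
$M\setminus(S\times\{1\})$ lying over $U$ is open in $M$. It consists of $U$ with a copy
of $U_Z\times[0,1)$ attached along $U_Z$ for each corner $Z$ at $v$.

By Lemma~\ref{triples} and (T2) we can draw $L(v)$ on the unit sphere of $\Rbb^3$ so that
the corners at $v$ are the boundaries of the regions. Identify $U$ with the union of the
rays from the origin through this drawing. The rays through the closed region bounded by
$Z$ form a topological half-space with boundary $U_Z$, that is, a copy of
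$U_Z\times[0,1)$. These half-spaces cover $\Rbb^3$ and meet only in $U$. So $\Rbb^3$ has
exactly the description given in the previous paragraph.
\end{proof}

The next fact is standard.

\begin{lem}\label{spheres}
If $M$ is a compact orientable 3-manifold with $H_1(M,\Fbb_p)=0$, then all components of
$\partial M$ are spheres.
\end{lem}

\begin{proof}
Use coefficients in $\Fbb_p$. Duality gives $H_2(M,\partial M)\cong H^1(M)=0$, so the
exact sequence $H_2(M,\partial M)\to H_1(\partial M)\to H_1(M)$ shows that
$H_1(\partial M)=0$.
\end{proof}

\begin{thm}\label{embed}
Every simply connected untwisted complex embeds in $\Sthree$.
\end{thm}

\begin{proof}
The manifold of Lemma~\ref{manifold} is simply connected and hence orientable. By
Lemma~\ref{spheres} we can close it up with 3-balls, and it stays simply connected. By
Theorem~\ref{perelman} the result is $\Sthree$.
\end{proof}

\subsection{The obstructions do not embed}

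The following two lemmas give the easy implication of Theorem~\ref{main1}. In both we
take embeddings to be piecewise linear, as Theorem~\ref{bing} allows.

\begin{lem}\label{closed}
If a 2-complex embeds in $\Sthree$, then so do its space restrictions.
\end{lem}

\begin{proof}
Deleting a face gives a subspace. So does topologically deleting an edge $e$: remove the
interior of $e$, and from each face at $e$ a thin sliver along $e$ that tapers to the ends
of $e$. To split a vertex $v$, take a small ball $B$ around $v$ that meets the complex in
the cone over $L(v)\subseteq\partial B$. If $L(v)$ is disconnected, some circle in
$\partial B\setminus L(v)$ has parts of $L(v)$ on both sides. Cut $B$ into two balls along
a disc spanning this circle, cone off each part inside its own ball, and repeat.
\end{proof}

\begin{lem}\label{obstructions}
No member of $\Zcal$ embeds in $\Sthree$.
\end{lem}

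\begin{proof}
Suppose one does. Let $\sigma$ be the top of the cone, the edge $vw$ of the combined cone,
or the face added to the M\"obius strip, respectively. A small regular neighbourhood $B$
of $\sigma$ in $\Sthree$ is a ball, and we choose it to meet the complex in a regular
neighbourhood of $\sigma$.

In the first two cases the sphere $\partial B$ meets the complex in a copy of the link
graph at the top, or of the vertex sum of $L(v)$ and $L(w)$. But these graphs are not
planar. In the third case $B$ meets the strip in a narrower M\"obius strip, which meets
$\partial B$ exactly in its boundary circle. Together with a disc in $\partial B$ it forms
a projective plane in $\Sthree$, which is impossible.
\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemmas~\ref{closed} and~\ref{obstructions}, (1) implies (2), and (2) trivially implies
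(3). If (3) holds, then $C$ is untwisted, and Theorem~\ref{embed} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
In view of Theorem~\ref{main1}, we need only show that $C$ is simply connected if it
embeds in $\Sthree$. Let $M$ be a regular neighbourhood of a piecewise linear copy of $C$.
It deformation retracts onto $C$, so by Lemma~\ref{spheres} it is bounded by spheres. By
van Kampen's theorem, $\pi_1(C)\cong\pi_1(M)$ is then a free factor of $\pi_1(\Sthree)$,
and thus trivial.
\end{proof}

\section{Space minors}\label{sec:minors}

Here we derive Corollary~\ref{main3}. In a \emph{space minor} one may, in addition to the
operations for space restrictions, contract a non-loop edge or a face of size one to a
point, and contract a face bounded by two non-loop edges to a single
edge.\footnote{We allow a contraction only if the other faces remain closed trails. In
\cite{Car} there is a further convention for the degenerate case, which we do not use.}
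The nine excluded minors of \cite{Car} are the cones over $K_5$ and $K_{3,3}$, five
combined cones (here parallel edges are permitted), and two M\"obius obstructions. The
last two are specified there by the degree sequences $5,5,5$ and $5,4,5,4$ along the
boundary of the strip. In our notation they are $O(0,1,0,1,0,1)$ and $O(0,1,1,0,1,1)$.

\begin{proof}[Proof of Corollary~\ref{main3}]
In a piecewise linear embedding, an edge or face to be contracted is a tame arc or disc.
Shrinking it to a point, or projecting the disc onto a diameter between its two vertices,
leaves $\Sthree$ a 3-sphere. So by Theorem~\ref{bing} and Lemma~\ref{closed}, space minors
of embeddable complexes are embeddable. None of the nine complexes embeds, since the proof
of Lemma~\ref{obstructions} applies to each of them.

Conversely, if $C$ does not embed, then by Theorem~\ref{embed} it has some $O(\ell)$ as a
space restriction. Contracting the outer edge of a triangle in the $j$-th fan, and then the
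resulting face of size two, lowers $\ell_j$ by one. Do this as often as is possible without
creating two consecutive zeros. In the end all entries are $0$ or $1$, and every $1$ is
next to a $0$. Up to rotation, the only such sequences are $(0,1,0,1,0,1)$ and
$(0,1,1,0,1,1)$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Simple connectedness enters only in Theorem~\ref{embed}. Lemma~\ref{manifold} shows that
every locally 3-connected complex without a M\"obius obstruction embeds in some
3-manifold.

Local 3-connectedness cannot be omitted from the implication (3)$\,\Rightarrow\,$(1). The
cone over $K_5$ is contractible and does not embed. Yet each of its faces has an edge that
lies on no other face. This property passes to space restrictions, and M\"obius
obstructions do not have it. For arbitrary link graphs, the last chapter of \cite{Car}
gives a different characterisation, which uses stretching operations and further
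obstructions. We have not reproved that result. It would be interesting to know whether
peripheral cycles can shorten its proof as well.

\end{document}
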